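\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\T{{\mathsf T}}
\def\t{{\mathcal T}}
\def\C{{\mathcal C}}
\def\R{{\mathcal R}}
\def\u{{\mathbf u}}
\def\ve{\varepsilon}
\newcommand{\bT}{\check{\mathsf T}}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\Sk}{\mathrm{Sk}}

\title{The harmonic measure of a typical vertex in a critical\\
Galton--Watson tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a critical Galton--Watson tree with finite offspring variance,
conditioned to reach generation $n$. Lin proved that the harmonic measure of a
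uniform vertex of this generation is $n^{-\lambda+o(1)}$ in probability, for a
universal exponent $\lambda>1$. We give a short proof which uses only discrete
trees. Along the spine of the size-biased tree, the inverse of the harmonic
measure solves a linear recursion with independent nonnegative coefficients.
The Efron--Stein inequality then shows that its logarithm is concentrated, and
the mean of this logarithm is read off from the expected conductances.
\end{abstract}

\section{Introduction}

Fix an offspring distribution $\theta$ on $\mathbb Z_+$ with mean $1$ and variance
$\sigma^2\in(0,\infty)$. Let $\T$ be a Galton--Watson tree with this offspring
distribution, and let $\T^{(n)}$ be distributed as $\T$ conditioned to reach
generation $n$. Given $\T^{(n)}$, run simple random walk from the root until it
first visits generation $n$. The law $\mu_n$ of its final position is the harmonic
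measure of that generation. Our aim is a new proof of the following theorem of
Lin~\cite[Theorem~1]{Lin}.

\begin{theorem}\label{thm:main}
There is a constant $\lambda\in(1,\infty)$, the same for all $\theta$, with the
following property. If, given $\T^{(n)}$, the vertex $\Omega_n$ is uniform on
generation $n$, then for each $\delta>0$,
\[
\P\big(n^{-\lambda-\delta}\le\mu_n(\Omega_n)\le n^{-\lambda+\delta}\big)
\xrightarrow[n\to\infty]{}1 .
\]
\end{theorem}

Generation $n$ has of order $n$ vertices, so the inequality $\lambda>1$ means that
most of them receive far less than an equal share of $\mu_n$. This complements the
earlier theorem of Curien and Le~Gall~\cite{CLG}, according to which a vertex sampled
from $\mu_n$ itself has mass $n^{-\beta+o(1)}$ with $\beta<1$.

We also recover Lin's description of the exponent. Let $\widehat\T$ be the
size-biased Galton--Watson tree, and let $\C_n(\widehat\T)$ be its effective
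conductance up to generation $n$, as defined in Section~\ref{sec:notation}.

\begin{proposition}\label{prop:lambda}
The variables $n\,\C_n(\widehat\T)$ converge in distribution to an integrable
variable $\hC$ whose law is the same for all $\theta$, and
$\lambda=\E[\hC\,]-1$.
\end{proposition}

The proof in~\cite{Lin} has a continuous part and a discrete part. The continuous
part studies the scaling limit of the reduced tree, characterizes the law of $\hC$ by
a distributional equation, and obtains $\lambda>1$ from an entropy inequality. The
discrete part writes the logarithm of the harmonic measure as a sum over the branching
points of the spine. It proves a law of large numbers for these dependent terms
through their joint limit laws, moment bounds and a decorrelation argument. The
extension to stable offspring distributions in~\cite{Lin2} follows the same plan.

We keep the first step of the discrete part, namely size-biasing and reading the
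spine backwards, which Lin adapted from Peres and Zeitouni~\cite{PZ}. The rest is
replaced by three observations.
\begin{itemize}
\item If one uses every vertex of the spine, the inverse of the harmonic measure
solves a positive linear recursion driven by independent conductances $c_j$. Deleting
$c_j$ changes the solution by a factor of at most $1+jc_j$. The Efron--Stein
inequality turns this into a variance bound, so no decorrelation estimate is needed.
\item The expected logarithm of the solution is, up to $O(1)$, the sum of the expected
conductances along the spine minus $\log n$. This explains the formula for $\lambda$.
It also means that only one real sequence has to be shown to converge, and for this it
suffices to observe the tree at finitely many heights.
\item The bound $\lambda>1$ follows from Jensen's inequality and an elementary integral.
\end{itemize}
From the literature we use only the theorems of Kolmogorov and Yaglom, the spine
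decomposition, basic facts on electric networks and the Efron--Stein inequality. The
last of these has been applied to effective resistances by Benjamini and
Rossignol~\cite{BR} and by Addario-Berry, Broutin and Lugosi~\cite{ABL}. No result
of~\cite{CLG,Lin,Lin2} is used, and we do not discuss the theorems on continuous trees
proved there.

Section~\ref{sec:discrete} sets up the notation and proves that the rescaled
conductances converge. Theorem~\ref{thm:main} and Proposition~\ref{prop:lambda} are
proved in Section~\ref{sec:proof}.

\section{The discrete setting}\label{sec:discrete}

\subsection{Notation for trees and conductances}\label{sec:notation}

All trees are rooted and ordered. We write $\t_n$ for generation $n$ of a tree $\t$,
$|v|$ for the generation of a vertex $v$, and $v\wedge w$ for the last common ancestor
of $v$ and $w$. For $0\le m\le n$, let $K_{m,n}(\t)$ be the number of vertices of
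$\t_m$ with a descendant in $\t_n$. When $\t_n\neq\emptyset$, the harmonic measure of
$\t_n$ seen from the root is denoted by $\mu_n^{\t}$.

Set $Z_n=\#\T_n$ and $q_n=\P(Z_n>0)$. The theorems of Kolmogorov and
Yaglom~\cite[Section~I.9]{AN} state that, as $n\to\infty$,
\begin{equation}\label{eq:KY}
q_n\sim\frac{2}{\sigma^2n}
\qquad\text{and}\qquad
\P(q_nZ_n>x\mid Z_n>0)\to e^{-x}\quad(x\ge0).
\end{equation}

Give each edge unit resistance. Let $\R_n(\t)$ be the effective resistance between the
root and $\t_n$, with $\R_0(\t)=0$, and $\R_n(\t)=\infty$ if $\t_n=\emptyset$. Put
\[
\C_n(\t)=\frac1{1+\R_n(\t)} ,
\]
which is the conductance once an extra edge is attached below the root. We need two
standard facts~\cite[Chapter~2]{LP}. Suppose that $n\ge1$ and $\t_n\ne\emptyset$, and let
$\t^1,\dots,\t^d$ be the subtrees rooted at the children of the root. The first fact is
that
\begin{equation}\label{eq:split}
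\frac1{\R_n(\t)}=\sum_{l=1}^d\C_{n-1}(\t^l),
\qquad
\mu_n^{\t}(v)=\frac{\C_{n-1}(\t^i)}{\sum_{l}\C_{n-1}(\t^l)}\;\mu_{n-1}^{\t^i}(v)
\quad\text{for }v\in\t^i_{n-1}.
\end{equation}
These are the series and parallel laws, together with the identification of harmonic
measure with the unit current flow. The second fact is Thomson's principle, which on a
tree reads
\begin{equation}\label{eq:thomson}
\R_n(\t)=\min_\nu\sum_{v,w\in\t_n}\nu(v)\nu(w)\,|v\wedge w| ,
\end{equation}
where $\nu$ ranges over the probability measures on $\t_n$. Indeed, the sum is the
energy of the unit flow from the root that exits according to $\nu$.

\begin{lemma}\label{lem:bounds}
Let $0\le m\le n$ and $\t_n\ne\emptyset$. Then
\[
\frac1{n+1}\le\C_n(\t)\le\frac{K_{m,n}(\t)}{m+1},
\qquad\text{and}\qquad
\C_n(\t)\ge\frac2{n+m+1}\quad\text{if }K_{m,n}(\t)\ge2 .
\]
\end{lemma}

\begin{proof}
For the lower bounds, apply \eqref{eq:thomson} with a Dirac mass, and with the uniform
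measure on two vertices $v,w$ such that $|v\wedge w|\le m-1$. The upper bound is a case
of the Nash-Williams inequality. We have $1+|v\wedge w|\ge m+1$ whenever $v$ and $w$
have the same ancestor in $\t_m$. By Cauchy--Schwarz, such pairs have
$\nu\otimes\nu$-mass at least $1/K_{m,n}(\t)$.
\end{proof}

\subsection{The size-biased tree grown backwards}\label{sec:backward}

Let $\widehat N$ have law $\P(\widehat N=k)=k\theta(k)$, so that
$\E[\widehat N-1]=\sigma^2$. Start from the tree $\bT^0$ consisting of one vertex
$\u_0$. To obtain $\bT^j$ from $\bT^{j-1}$, create a new root $\u_j$ whose number of
children is a copy of $\widehat N$. One child, in a uniform position, is the root
$\u_{j-1}$ of $\bT^{j-1}$. The others are the roots of copies of $\T$, which we call
the side trees of $\u_j$. All these choices are independent.

The vertex $\u_0$ lies in generation $n$ of $\bT^n$. The first $n$ generations of
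$\bT^n$ have the law of those of the size-biased tree $\widehat\T$, with spine
$\u_n,\dots,\u_0$. The spine decomposition~\cite{LPP} states that
\begin{equation}\label{eq:spine}
\E\Big[\sum_{v\in\T_n}F(\T,v)\Big]=\E\big[F(\bT^n,\u_0)\big]
\end{equation}
for every $F\ge0$ that depends on the tree only through generations $0,\dots,n$.

Define $h_j=\C_j(\bT^j)$ for $j\ge0$. For $j\ge1$, let $c_j$ be the sum of
$\C_{j-1}(\t)$ over the side trees $\t$ of $\u_j$. The variables $c_1,c_2,\dots$ are
independent, and $c_j$ is independent of $h_{j-1}$. Since
$\E[K_{m,n}(\T)]=q_{n-m}$, Lemma~\ref{lem:bounds} with $n=j-1$ and
$m=\lfloor n/2\rfloor$, together with \eqref{eq:KY}, gives
\begin{equation}\label{eq:c}
h_{j-1}\ge\frac1j,
\qquad
\E[c_j]=\sigma^2\,\E[\C_{j-1}(\T)]=O(j^{-2}).
\end{equation}

\subsection{Convergence of skeletons}

Let $n\ge k\ge2$, and put $m=\lfloor n/k\rfloor$ and $n'=n-(k-1)m$. If
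$\t_n\ne\emptyset$, the skeleton $\Sk_{k,n}(\t)$ is the tree of height $k-1$ whose
generation $i$ consists of the vertices of $\t_{im}$ with a descendant in $\t_n$. Its
order and genealogy are inherited from $\t$. Skeletons range over a countable set, and
we write $L(s)$ for the number of vertices in generation $k-1$ of a skeleton $s$.

The first assertion below is classical and goes back to Zubkov~\cite{Z} and to
Fleischmann and Siegmund-Schultze~\cite{FS}. We include its short proof.

\begin{lemma}\label{lem:skeleton}
{\rm(i)} If $n\to\infty$ and $m/n\to t\in(0,1)$, then $K_{m,n}(\T^{(n)})$ converges in
distribution to the geometric law $G_t(\ell)=(1-t)t^{\ell-1}$, $\ell\ge1$.

{\rm(ii)} For each $k\ge2$, $\Sk_{k,n}(\bT^n)$ converges in distribution to a random
tree $\widehat S_k$ whose law does not depend on $\theta$. Moreover
$\E[L(\widehat S_2)]=3$.
\end{lemma}

\begin{proof}
(i) Given $Z_m$, the variable $K_{m,n}(\T)$ is binomial with parameters $Z_m$ and
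$q_{n-m}$. We have $q_m/q_n\to1/t$ and $q_{n-m}/q_m\to t/(1-t)$. For $z\in(0,1)$,
\eqref{eq:KY} therefore yields
\begin{align*}
1-\E\big[z^{K_{m,n}(\T^{(n)})}\big]
&=\frac{q_m}{q_n}\,\E\Big[1-\big(1-(1-z)q_{n-m}\big)^{Z_m}\,\Big|\,Z_m>0\Big]\\
&\longrightarrow\frac1t\cdot\frac{(1-z)t}{1-t+(1-z)t}=1-\frac{(1-t)z}{1-tz}.
\end{align*}
The last fraction is the generating function of $G_t$.

(ii) Let $p\le n$. Condition on generations $0,\dots,p$ of $\T^{(n)}$ and on which
vertices of generation $p$ have descendants in generation $n$. The subtrees rooted at
these vertices are then independent copies of $\T^{(n-p)}$. Thus, in
$\Sk_{k,n}(\T^{(n)})$, vertices reproduce independently, and those of generation
$i\le k-2$ have the offspring law of $K_{m,n-im}(\T^{(n-im)})$. By (i), this skeleton
converges in distribution to the tree $S_k$ of height $k-1$ in which generation $i$
reproduces according to $G_{1/(k-i)}$.

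By the same property with $p=(k-1)m$, given the skeleton, each vertex of its last
generation has on average $1/q_{n'}$ descendants in generation $n$. So \eqref{eq:spine}
and \eqref{eq:KY} give
\[
\P\big(\Sk_{k,n}(\bT^n)=s\big)
=q_n\,\frac{L(s)}{q_{n'}}\,\P\big(\Sk_{k,n}(\T^{(n)})=s\big)
\longrightarrow\frac{L(s)}k\,\P(S_k=s).
\]
The limit is a probability distribution, because
$\E[L(S_k)]=\prod_{i=0}^{k-2}\frac{k-i}{k-i-1}=k$. Finally,
$\E[L(\widehat S_2)]=\frac12\sum_{\ell\ge1}\ell^22^{-\ell}=3$.
\end{proof}

\subsection{Convergence of conductances}

\begin{proposition}\label{prop:h}
There is an integrable random variable $\hC\ge1$, whose law does not depend on
$\theta$, such that $nh_n\to\hC$ in distribution and $\E[nh_n]\to\E[\hC\,]$.
\end{proposition}

\begin{proof}
Fix $k\ge2$, let $m$ and $n'$ be as in the definition of the skeleton, and write
$S=\Sk_{k,n}(\bT^n)$. Let $v,w$ be in generation $n$ of $\bT^n$, and let $x,y$ be their
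ancestors in the last generation of $S$. Since $n'\ge m$,
\[
m\,|x\wedge y|_S\le|v\wedge w|\le m\,|x\wedge y|_S+n',
\]
where $|\cdot|_S$ is the generation in $S$. The map $v\mapsto x$ is onto, so
\eqref{eq:thomson} gives
\[
m\,\R_{k-1}(S)\le\R_n(\bT^n)\le m\,\R_{k-1}(S)+n' .
\]
Put $r_n=1/(nh_n)=(1+\R_n(\bT^n))/n\in(0,1+1/n]$. As $m/n$ and $n'/n$ tend to $1/k$ and
$\R_{k-1}(S)\le k$, we have $|r_n-\R_{k-1}(S)/k|\le2/k$ for all $n$ beyond a
deterministic threshold. By Lemma~\ref{lem:skeleton}(ii), every $1$-Lipschitz function
$g$ on $[0,2]$ thus satisfies
\[
\limsup_{n\to\infty}\Big|\E[g(r_n)]-\E\big[g\big(\R_{k-1}(\widehat S_k)/k\big)\big]\Big|
\le\frac2k .
\]
Since $k$ is arbitrary, $\E[g(r_n)]$ converges, and its limit does not depend on
$\theta$. Hence $r_n$ converges in distribution to a variable $r\in[0,1]$ whose law
does not depend on $\theta$.

It remains to show that $(nh_n)$ is uniformly integrable. This implies that $r>0$ a.s.,
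and the proposition follows with $\hC=1/r$. Take $m=\lfloor n/2\rfloor$ and
$K_n=K_{m,n}(\bT^n)$. Then $nh_n\le2K_n$ by Lemma~\ref{lem:bounds}, and
$K_n\to L(\widehat S_2)$ in distribution by Lemma~\ref{lem:skeleton}(ii). Generation
$m$ of $\bT^n$ consists of $\u_{n-m}$ and of vertices in the side trees of
$\u_n,\dots,\u_{n-m+1}$. Each side tree contributes one vertex on average, so
\[
\E[K_n]=1+m\sigma^2q_{n-m}\longrightarrow3=\E[L(\widehat S_2)].
\]
Nonnegative variables that converge in distribution, and whose means converge to the
finite mean of the limit, are uniformly integrable. This applies to $(K_n)$ and
completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Define
\[
\lambda=\E[\hC\,]-1\in[0,\infty)
\qquad\text{and}\qquad
I_n=1\big/\mu_n^{\bT^n}(\u_0).
\]
By Proposition~\ref{prop:h}, $\lambda$ does not depend on $\theta$. The theorem rests
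on the next two lemmas, whose proofs are given in the subsections below.

\begin{lemma}\label{lem:moments}
As $n\to\infty$, we have $\E[\log I_n]=(\lambda+o(1))\log n$ and
$\operatorname{Var}(\log I_n)=O(\log n)$.
\end{lemma}

\begin{lemma}\label{lem:strict}
We have $\lambda>1$.
\end{lemma}

Fix $\delta,\ve>0$. Let $B_n$ be the number of $v\in\T_n$ such that
$\mu_n^{\T}(v)\notin[n^{-\lambda-\delta},n^{-\lambda+\delta}]$. Splitting according to
whether $q_nZ_n\le\ve$, and then using \eqref{eq:spine}, we get
\begin{align*}
\P\big(\mu_n(\Omega_n)\notin[n^{-\lambda-\delta},n^{-\lambda+\delta}]\big)
&=\E[B_n/Z_n\mid Z_n>0]\\
&\le\P(q_nZ_n\le\ve\mid Z_n>0)+\ve^{-1}\,\E[B_n]\\
&=\P(q_nZ_n\le\ve\mid Z_n>0)
+\ve^{-1}\,\P\big(|\log I_n-\lambda\log n|>\delta\log n\big).
\end{align*}
The first term tends to $1-e^{-\ve}$ by \eqref{eq:KY}. The second tends to $0$ by
Lemma~\ref{lem:moments} and Chebyshev's inequality. Letting $\ve\to0$ and invoking
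Lemma~\ref{lem:strict} proves Theorem~\ref{thm:main}. Since $h_n$ has the law of
$\C_n(\widehat\T)$, Proposition~\ref{prop:lambda} follows as well.

\subsection{Proof of Lemma~\ref{lem:moments}}

We have $h_0=I_0=1$, and \eqref{eq:split} applied to $\bT^j$ gives, for $j\ge1$,
\begin{equation}\label{eq:nonlinear}
h_j=\frac{h_{j-1}+c_j}{1+h_{j-1}+c_j},
\qquad
I_j=I_{j-1}\Big(1+\frac{c_j}{h_{j-1}}\Big).
\end{equation}
Set $\phi_j=I_j/h_j$. One may think of $I_j$ as a current and of $\phi_j$ as a
potential. From \eqref{eq:nonlinear} we get $I_j=\phi_{j-1}(h_{j-1}+c_j)$, and then
\begin{equation}\label{eq:phi}
\phi_j=\phi_{j-1}(1+h_{j-1}+c_j).
\end{equation}
In the variables $(I_j,\phi_j)$ the recursion is therefore linear:
\begin{equation}\label{eq:linear}
I_j=I_{j-1}+c_j\phi_{j-1},\qquad\phi_j=\phi_{j-1}+I_j,\qquad I_0=\phi_0=1 .
\end{equation}

\medskip\noindent\textbf{The mean.}
Apply $\frac x{1+x}\le\log(1+x)\le x$ with $x=h_{j-1}+c_j$. By \eqref{eq:nonlinear} and
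\eqref{eq:phi},
\[
\sum_{j=1}^nh_j\le\log\phi_n\le\sum_{j=1}^n(h_{j-1}+c_j).
\]
Now $\sum_j\E[c_j]<\infty$ by \eqref{eq:c}, and $\E[h_j]\sim(\lambda+1)/j$ by
Proposition~\ref{prop:h}. Hence $\E[\log\phi_n]=(\lambda+1+o(1))\log n$. Moreover
$-\log2\le\E[\log(nh_n)]\le\log\E[nh_n]$, so $\E[\log h_n]=-\log n+O(1)$. As
$I_n=\phi_nh_n$, the first assertion follows.

\medskip\noindent\textbf{The variance.}
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} says the following. If $X$ is a
square integrable function of independent variables $c_1,\dots,c_n$, and each $X_j$ is
a square integrable function of $(c_i)_{i\ne j}$, then
$\operatorname{Var}(X)\le\sum_j\E[(X-X_j)^2]$.

Let $(I_i^{(j)},\phi_i^{(j)})_{i\ge0}$ solve \eqref{eq:linear} with $c_j$ replaced by
$0$. We claim that, for $i\ge j$,
\begin{equation}\label{eq:influence}
I_i^{(j)}\le I_i\le(1+jc_j)\,I_i^{(j)}
\qquad\text{and}\qquad
\phi_i^{(j)}\le\phi_i\le(1+jc_j)\,\phi_i^{(j)} .
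\end{equation}
Since $h_{j-1}\ge1/j$, \eqref{eq:nonlinear} gives $I_{j-1}\le I_j\le(1+jc_j)I_{j-1}$.
As $I_j^{(j)}=I_{j-1}$ and $\phi_j^{(j)}=\phi_{j-1}+I_{j-1}$, this proves
\eqref{eq:influence} for $i=j$. At each later step, both pairs undergo the same linear
map with nonnegative coefficients, so \eqref{eq:influence} persists.

Recall that $\log^2(1+x)\le x$ for $x\ge0$. Since
$1\le I_n^{(j)}\le I_n\le\prod_{i\le n}(1+ic_i)$, the variables $\log I_n$ and
$\log I_n^{(j)}$ are square integrable. By \eqref{eq:influence} and \eqref{eq:c},
\[
\operatorname{Var}(\log I_n)\le\sum_{j=1}^n\E\big[\log^2(1+jc_j)\big]
\le\sum_{j=1}^nj\,\E[c_j]=O(\log n).
\]
This proves Lemma~\ref{lem:moments}.\qed

\subsection{Proof of Lemma~\ref{lem:strict}}

We first show that
\begin{equation}\label{eq:tail}
\liminf_{j\to\infty}\,j\,\P(jc_j>x)\ge2\min\Big(1,\frac2x-1\Big),\qquad0<x<2 .
\end{equation}
Choose $t\in(0,1)$ with $t<2/x-1$, and let $m=\lfloor tj\rfloor$. If some side tree
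$\t$ of $\u_j$ has $K_{m,j-1}(\t)\ge2$, then $jc_j\ge2/(1+t)>x$ by
Lemma~\ref{lem:bounds}. By Lemma~\ref{lem:skeleton}(i), each side tree has this
property with probability $\pi_j\sim t\,q_{j-1}$. Dominated convergence and
\eqref{eq:KY} then give
\[
\P(jc_j>x)\ge\E\big[1-(1-\pi_j)^{\widehat N-1}\big]\sim\sigma^2\pi_j\sim\frac{2t}j .
\]
Letting $t$ increase to $\min(1,2/x-1)$ proves \eqref{eq:tail}.

Next put $a_j=j\,\E[h_{j-1}]$, so that $a_j\to\lambda+1$. For $c\ge0$, the function
$y\mapsto\log(1+c/y)$ is convex on $(0,\infty)$. As $h_{j-1}$ and $c_j$ are
independent, \eqref{eq:nonlinear} and Jensen's inequality yield
\[
\E\Big[\log\frac{I_j}{I_{j-1}}\Big]
\ge\E\Big[\log\Big(1+\frac{jc_j}{a_j}\Big)\Big]
=\int_0^\infty\frac{\P(jc_j>x)}{a_j+x}\,\mathrm dx .
\]
By Fatou's lemma and \eqref{eq:tail},
\[
\liminf_{j\to\infty}\,j\,\E\Big[\log\frac{I_j}{I_{j-1}}\Big]
\ge J:=2\int_0^2\frac{\min(1,2/x-1)}{\lambda+1+x}\,\mathrm dx .
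\]
Thus $\E[\log I_n]\ge(J-o(1))\log n$, and Lemma~\ref{lem:moments} shows that
$\lambda\ge J$. If we had $\lambda\le1$, it would follow that
\[
\lambda\ge J\ge2\int_0^1\frac{\mathrm dx}{2+x}
+2\int_1^2\Big(\frac1x-\frac2{2+x}\Big)\mathrm dx
=2\log\frac32+2\log\frac98=\log\frac{729}{256}>1,
\]
because $729/256>2.8>e$. This contradiction proves Lemma~\ref{lem:strict}, and
completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
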